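\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\E}{\mathbb E}

\begin{document}
\title[Anticoherent subspaces \& spin codes]{Anticoherent subspaces of optimal order\\ and packing bounds for spin codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subspace of a spin-$j$ system ($n=2j$) is called $t$-anticoherent if all multipole operators of ranks $1,\dots,t$ compress to zero on it. It is called a code of distance $d$ if those of rank less than $d$ compress to scalars, and such codes are the permutation-invariant codes on $n$ qubits. In the first part of this paper, we prove that $t$-anticoherent subspaces of dimension $K$ exist for every $n\ge CKt^2$, with $C$ an absolute constant. This is optimal up to the value of $C$. In particular, the highest order of anticoherence of a pure spin-$j$ state is comparable to $\sqrt j$. In the second part, we prove that every spin code with $K\ge2$, degenerate or not, obeys the Hamming bound $K\lfloor (d+1)^2/4\rfloor\le n+1$, and we sharpen this to $n\ge(0.2724\ldots-o(1))Kd^2$ as $d\to\infty$. For one logical qubit, this raises the leading constant in the known lower bound from $1/2$ to $0.5448\ldots$. Both parts rest on localization estimates for positive equivariant maps.
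\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The states of a spin-$j$ system live in the irreducible representation $\cH_n\simeq\mathbb C^{n+1}$ of $SU(2)$, where $n=2j$. Its observables split into multipoles of ranks $0\le l\le n$, which are the quantum counterparts of the spherical harmonics. A subspace $\cC\subset\cH_n$, with projector $P$, is a \emph{code of distance $d$} if $PTP$ is a multiple of $P$ for every multipole $T$ of rank $l<d$. It is \emph{$t$-anticoherent} if $PTP=0$ for all ranks $1\le l\le t$, {\it cf.} Definition \ref{def}. Writing $K=\dim\cC$, the basic existence question for either notion is:
\begin{equation}\label{Q}
\mbox{How large must $n$ be, for given $K$ and given $t$ or $d$?}
\end{equation}

Anticoherent states ($K=1$) were introduced by Zimba \cite{zim}, and anticoherent subspaces by Pereira and Paul-Paddock \cite{pp}. They are used for sensing rotations about an unknown axis and for building noise-tolerant gates, but their general theory is still scant, {\it cf.} \cite{chr}. States of every order $t$ were found by Baguette, Damanet, Giraud and Martin \cite{bag}, by superposing weight vectors more than $t$ steps apart. That method amounts to a positive quadrature with equally spaced nodes and leads to $n$ of order $t^3$, whereas counting dimensions only forces $n$ to be of order $t^2$. To our knowledge, this gap has remained open.

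The same gap once existed for spherical $t$-designs, where it was the subject of the Korevaar-Meyers conjecture, proved by Bondarenko, Radchenko and Viazovska \cite{brv}. Their theorem does not carry over directly, since the conjectured equivalence between designs and Majorana constellations of anticoherent states \cite{cpk} is false \cite{bt}. Our first main result closes the gap, in every dimension $K$. For an absolute constant $C$,
\begin{equation}\label{main1}
n\ge CKt^2\ \Rightarrow\ \cH_n \mbox{ has a $t$-anticoherent subspace of dimension $K$,}
\end{equation}
{\it cf.} Theorem \ref{exist}, while $n+1\ge K(t+1)^2/4$ is necessary.

For codes, it is the necessary condition that is delicate. A code can be \emph{degenerate}, meaning that different errors act on it in the same way, and then one cannot count dimensions. Spin codes are the permutation-invariant qubit codes of Pollatsek and Ruskai \cite{pr}, and they also give two-mode bosonic codes \cite{aab2}. For odd $d$, they exist with $n=(K-1)d^2$ \cite{ouy}, and with $n=d^2-d+1$ if $K=2$ \cite{aab1}. From numerical evidence, Bond, Min\'a\v r, Ozols, Safavi-Naini and Visnevskyi \cite{bond} conjectured that the least length for $K=2$ and odd $d$ is $(3d^2+1)/4$. A quadratic lower bound was obtained recently by Zhang and Chen \cite{zc2}, who also treat qudits and larger $K$. For one logical qubit in $n$ qubits, their bound reads
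\begin{equation}\label{ZC}
n\ge d(d+1)/2+1\qquad (d \mbox{ odd}).
\end{equation}

Our second main result says that degeneracy never beats the dimension count.\footnote{This does not follow from the Hamming bound for degenerate qubit codes \cite{zc1}, which refers to the dimension $2^n$ rather than $n+1$.} Every spin code with $K\ge2$ satisfies
\begin{equation}\label{main2}
n\ge \frac{K(d+1)^2}{4}-1\quad (d\mbox{ odd})\ ,\qquad n\ge \frac{Kd(d+2)}{4}\quad (d\mbox{ even})\ ,
\end{equation}
{\it cf.} Theorem \ref{hamming}. For $K=2$, this is attained when $d=2,3$ and is stronger than (\ref{ZC}) for every odd $d\ge5$. For $d=6$ it gives $n\ge24$, where \cite{zc2} gives $n\ge22$. Our third main result improves the leading constant. If $\beta=3.8317\ldots$ is the first positive zero of the Bessel function $\cJ_1$, then, uniformly in $K\ge2$,
\begin{equation}\label{main3}
n\ge\big(4/\beta^2-o(1)\big)Kd^2\ ,\quad\mbox{as } d\to\infty\ ,
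\end{equation}
{\it cf.} Theorem \ref{lev}. For $K=2$ the constant is $0.5448\ldots$. We do not reach the conjectured value $3/4$.

The method comes from the work of Alc\^antara and Rios \cite{ar} on symbol correspondences. They view the symbols of weight projectors as distributions and study where these localize. When the correspondence is positive, its first two characteristic numbers give the mean and the variance, and these suffice to control localization. In general, they pass to the limit with Edmonds' formula and Tannery's theorem.

For (\ref{main1}), we use localization of weight projectors at scale $1/t$ to prescribe a matrix-valued Berezin symbol cell by cell. The remaining error is removed by a fixed point argument based on a Marcinkiewicz-Zygmund estimate, a strategy we take from \cite{brv}. For (\ref{main2}), we apply the mean and variance argument to equivariant channels, and for (\ref{main3}) we add a limit formula of Edmonds type. These last two results are linear programming bounds, in the framework developed for spin codes in \cite{bum,oka,kt,tei}. Handling degeneracy by comparing a test function with its transform goes back to Ashikhmin and Litsyn \cite{al}. The test function for (\ref{main3}) is the analogue of those of Levenshtein \cite{levp} and Yudin \cite{yud}, {\it cf.} also \cite{ce}.

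The paper is arranged in the following way.

Section 2 collects the facts we need about symbols and channels. In section 3 we construct anticoherent subspaces, and in section 4 we prove the two bounds for codes. These two sections can be read independently. Section 5 discusses what remains open, and the appendix (section 6) proves two elementary inequalities used in section 4.

\section{Review of symbols, codes and equivariant channels}

\subsection{Spin systems and Berezin symbols}

We refer to \cite{rs} and \cite[Section 2]{ar} for details. Let $\cH_n=\mathrm{Sym}^n(\mathbb C^2)$ and $N=n+1$. Under conjugation, $\mathcal B(\cH_n)=\bigoplus_{l=0}^nV_l$, where $V_l$ is irreducible of spin $l$ and closed under adjoints. We set $\cF_t=\bigoplus_{l\le t}V_l$. Operators between spin systems carry the Hilbert-Schmidt norm.

Let $dz$ be the invariant probability measure on $S^2$, let $\cP_t$ be the space of polynomials of degree at most $t$ on $S^2$, and let $\Pi_z$ project onto the highest weight vector along $z\in S^2$. The \emph{Berezin symbol} of $T$ is the function $z\mapsto\tr(T\Pi_z)$. The characteristic numbers $b^n_l$ of this correspondence, and the dual quantization map, are given by
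\begin{equation}\label{toep}
(b_l^n)^2=\frac{n!\,(n+1)!}{(n-l)!\,(n+l+1)!}\ ,\qquad T^n_f=N\int f(z)\Pi_z\,dz\ .
\end{equation}
If $f$ is a spherical harmonic of degree $l\le n$ and unit norm, then $T^n_f\in V_l$ and $\|T^n_f\|^2=N(b^n_l)^2\neq0$. Hence $f\mapsto T_f^n$ maps $\cP_t$ onto $\cF_t$. Also, $T^n_1=I$ and $\tr T^n_f=N\int f$.

\begin{definition}\label{def}
Let $\cC\subset\cH_n$ have dimension $K\ge1$ and projector $P$. It is a \emph{code of distance $d$} if $PTP\in\mathbb CP$, $\forall T\in\cF_{d-1}$. It is \emph{$t$-anticoherent} if $PTP=N^{-1}\tr(T)P$, $\forall T\in\cF_t$.
\end{definition}

Thus ``distance $d$'' always means distance at least $d$. The compressions to $\cH_n\subset(\mathbb C^2)^{\otimes n}$ of the operators acting on $t$ qubits make up $\cF_t$, so this is the usual distance of a permutation-invariant code, {\it cf.} \cite{kt}.

The standard dimension count is the following.

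\begin{proposition}\label{count}
If $n\ge1$ and $\cC\subset\cH_n$ is $t$-anticoherent, then
$$n+1\ \ge\ K(\lfloor t/2\rfloor+1)^2\ \ge\ K(t+1)^2/4\ .$$
\end{proposition}
\begin{proof}
We have $t<n$, because otherwise $T=P$ would give $P=I$ and every operator would be scalar. So $\dim\cF_{\lfloor t/2\rfloor}=(\lfloor t/2\rfloor+1)^2$. For $T,T'\in\cF_{\lfloor t/2\rfloor}$ and $\psi,\psi'\in\cC$, we have $\langle T'\psi',T\psi\rangle=N^{-1}\tr(T'^*T)\langle\psi',\psi\rangle$. Hence $T\otimes\psi\mapsto T\psi$ is injective.
\end{proof}

\subsection{Equivariant channels and their characteristic numbers}

Fix $\delta\in\{0,1\}$ and write
\begin{equation}\label{notation}
\begin{gathered}
n'=n-\delta\ ,\quad N'=n'+1\ ,\quad \nu=n(n+2)\ ,\quad \nu'=n'(n+2)\ ,\\
w_i=2i+\delta+1\ ,\qquad x_i=i(i+\delta+1)\ .
\end{gathered}
\end{equation}
We have $\mathrm{Hom}(\cH_n,\cH_{n'})=\bigoplus_{i=0}^{n'}V_i^\delta$, where $V^\delta_i$ has spin $i+\delta/2$ and dimension $w_i$, and $V_i^0=V_i$. A sum over $A\in V^\delta_i$ will mean a sum over an orthonormal basis. The maps
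$$\Lambda^\delta_i(X)=\frac{N}{w_i}\sum_{A\in V^\delta_i}AXA^*$$
are equivariant channels, {\it i.e.} they are completely positive and preserve the trace. In particular, $\Lambda^0_0$ is the identity and $\Lambda_0^1$ is the partial trace over one qubit. The latter sends $T^n_f$ to $(N/N')T_f^{n'}$, so (\ref{toep}) gives
\begin{equation}\label{ptrace}
\|\Lambda_0^\delta(T)\|^2=\frac{N}{N'}\Big(1-\frac{\delta\, l(l+1)}{nN}\Big)\|T\|^2\ ,\quad\forall T\in V_l\ .
\end{equation}

The characteristic numbers of the other channels are $6j$ symbols, and Racah's formula for them takes the following form, {\it cf.} \cite[Section 9.2]{kls} and, for $\delta=0$, \cite{bum,tei}.\footnote{To check the normalization, note that the multiplier in (\ref{char}) is proportional to the eigenvalue on $V^\delta_i$ of $O_l:A\mapsto\sum_{T\in V_l}\Lambda_0^\delta(T)^*AT$. The $O_l$ are mutually trace-orthogonal, and $O_l$ is a polynomial of degree $l$ in the Casimir operator. So the multipliers are the orthogonal polynomials in $x_i$ for the weights $w_i$, equal to $1$ at $i=0$. These are the Racah polynomials with parameters $(0,0,-n'-1,n+1)$.}

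\begin{theorem}[Racah]
For $T\in V_l$ and $0\le i,l\le n'$,
\begin{equation}\label{char}
\Lambda_i^\delta(T)=R^\delta_i\big(l(l+1)\big)\,\Lambda_0^\delta(T)\ ,
\end{equation}
where $R_i^\delta$ is the polynomial
\begin{equation}\label{racah}
R^\delta_i(L)=\sum_{k=0}^{i}\frac{(-1)^k}{k!^2}\prod_{r=0}^{k-1}\frac{\big(L-r(r+1)\big)(x_i-x_r)}{(n'-r)(n+2+r)}\ .
\end{equation}
For $R_i=R_i^0$, $0\le i<n$, and $\gamma_i=(i+1)\big(N^2-(i+1)^2\big)/2$, so that $\gamma_{-1}=0$,
\begin{equation}\label{rec}
(2i+1)L\,R_i=\gamma_i(R_i-R_{i+1})-\gamma_{i-1}(R_{i-1}-R_i)\ .
\end{equation}
\end{theorem}

By Schur's lemma, an equivariant channel with Kraus operators $E$ is a convex combination of the $\Lambda^\delta_i$. The weight of $\Lambda_i^\delta$ is $N^{-1}\sum_E\|E_i\|^2$, where $E_i$ is the component of $E$ in $V^\delta_i$. In particular, $\Lambda_i^\delta\circ\Lambda^0_l=\sum_{i'}p_l(i,i')\Lambda_{i'}^\delta$, for the Markov kernel
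\begin{equation}\label{kernel}
p_l(i,i')=\frac{N}{w_i(2l+1)}\sum_{A\in V_i^\delta}\ \sum_{A'\in V_{i'}^\delta}\ \sum_{T\in V_l}|\tr(A'^*AT)|^2\ .
\end{equation}
From this expression, $w_ip_l(i,i')$ is symmetric in $i,i'$, and it vanishes unless $|i-i'|\le l\le i+i'+\delta$. From (\ref{char}),
\begin{equation}\label{product}
\sum_{i'}p_l(i,i')R^\delta_{i'}(S)=R_i^\delta(S)\,R_l^0(S)\ ,\quad S=s(s+1)\ ,\ 0\le s\le n'\ .
\end{equation}

\section{Anticoherent subspaces from localized states}

\subsection{Localization of symbols on small cells}

For a Borel set $\Omega\subset S^2$, we define a seminorm on $\cH_n$ by
$$\|\psi\|_\Omega^2=N\int_\Omega\langle\psi,\Pi_z\psi\rangle\,dz\ ,$$
so that $\|\psi\|_{S^2}=\|\psi\|$. For $y\in S^2$ and $K\le N$, let $U_y:\mathbb C^K\to\cH_n$ be an isometry onto the span of the $K$ highest weight vectors along $y$. The next lemma is a quantitative form of the localization of Berezin symbols in \cite[Section 4.1]{ar}.

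\begin{lemma}\label{loc}
If $\Omega$ lies at geodesic distance at least $\vartheta>0$ from $y$, then
$$\|U_yv\|_\Omega\le 80\,(K/n)^{3/2}\,\vartheta^{-3}\,\|v\|\ ,\quad\forall v\in\mathbb C^K\ .$$
\end{lemma}
\begin{proof}
We may take $\Omega=\{z:\dist(z,y)\ge\vartheta\}$. The form $\|\cdot\|_\Omega^2$ is then invariant under rotations about $y$, hence diagonal in the weight basis. So it is enough to treat the unit vector of weight $j-k$, for $0\le k<K$.

The Berezin symbol of its projector is $\binom nk u^k(1-u)^{n-k}$, where $u=\sin^2(\dist(z,y)/2)$ is uniformly distributed on $[0,1]$ under $dz$. Multiplied by $N$, this is a probability density with third moment
$$\frac{(k+1)(k+2)(k+3)}{(n+2)(n+3)(n+4)}\le\frac{6K^3}{n^3}\ .$$
On $\Omega$ we have $u\ge\vartheta^2/\pi^2$, so Markov's inequality and $\sqrt6\,\pi^3<80$ finish the proof.
\end{proof}

Now let $0<r\le1$ and let $X\subset S^2$ be a maximal $r$-separated set. We partition the sphere into the Voronoi cells $\Omega_y$, $y\in X$, and denote their measures by $\sigma_y$. Each cell contains the open cap of radius $r/2$ about $y$ and lies in the closed cap of radius $r$. Therefore $\sigma_{y'}\le4\sigma_y$, $\forall y,y'\in X$.

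\begin{definition}\label{adm}
A continuous map $G$ from $S^2$ to the Hermitian $K\times K$ matrices is \emph{admissible} if $\|G(z)-I\|_{op}\le1/2$, $\forall z\in S^2$. For such $G$, we set
$$\Psi_G=\sum_{y\in X}U_y\Big(\int_{\Omega_y}G\Big)^{1/2}:\ \mathbb C^K\to\cH_n\ ,\qquad Q_G(z)=N\,\Psi_G^*\Pi_z\Psi_G\ .$$
\end{definition}

The matrix-valued symbol $Q_G\ge0$ is not close to $G$ pointwise. However, the two have nearly the same mass on each cell:

\begin{lemma}\label{cells}
There is an absolute constant $C_0\ge1$ such that, if $n\ge C_0K/r^2$, then, for every admissible $G$, every unit vector $v\in\mathbb C^K$ and every $y\in X$,
$$\Big|\int_{\Omega_y}\langle v,(Q_G-G)v\rangle\Big|\le\frac{\sigma_y}{8}\ .$$
\end{lemma}
\begin{proof}
Write $\Psi_Gv=\sum_y\psi_y$, following Definition \ref{adm}. Then
$$\int_{\Omega_y}\langle v,Q_Gv\rangle=\|\Psi_Gv\|^2_{\Omega_y}\ ,\qquad\int_{\Omega_y}\langle v,Gv\rangle=\|\psi_y\|^2\le\tfrac32\sigma_y\ .$$
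The complement of $\Omega_y$ lies at distance at least $r/2$ from $y$, and $\Omega_y$ lies at distance at least $\dist(y,y')/2$ from any other $y'\in X$. Comparing areas, $O(k^2)$ points of $X$ lie within distance $kr$ of $y$, so that $\sum_{y'\ne y}\dist(y,y')^{-3}=O(r^{-3})$. Hence, by Lemma \ref{loc},
$$\Big|\,\|\Psi_Gv\|_{\Omega_y}-\|\psi_y\|\,\Big|\ \le\ \|\psi_y\|_{S^2\setminus\Omega_y}+\sum_{y'\ne y}\|\psi_{y'}\|_{\Omega_y}\ \le\ C_1\Big(\frac{K}{nr^2}\Big)^{3/2}\sqrt{\sigma_y}\ ,$$
with $C_1$ absolute. It suffices to choose $C_0$ with $C_1C_0^{-3/2}\le1/24$.
\end{proof}

\subsection{From approximate to exact anticoherence}

We need two facts about polynomials, both of a classical kind. The first is an estimate of Marcinkiewicz-Zygmund type.

\begin{lemma}\label{mz}
For $h\in\cP_s$, let $\omega(z)=\sup\{|h(z')-h(z)|:\dist(z,z')\le2r\}$. Then $\|\omega\|_1\le(e^{6rs}-1)\|h\|_1$.
\end{lemma}
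\begin{proof}
Let $D_1,D_2,D_3$ generate the rotations about the coordinate axes. They preserve $\cP_s$. On each orbit of $D_a$, an element of $\cP_s$ is a trigonometric polynomial of degree at most $s$, so Bernstein's inequality in $L^1$ \cite[Chapter X]{zyg} gives $\|D_ah\|_1\le s\|h\|_1$. If $\dist(z,z')\le2r$, then $h(z')=(e^{\sum\xi_aD_a}h)(z)$ with all $|\xi_a|\le2r$. Thus
$$\omega(z)\le\sum_{k\ge1}\frac{(2r)^k}{k!}\sum_{a_1,\dots,a_k}|D_{a_1}\cdots D_{a_k}h(z)|\ ,$$
and we integrate term by term.
\end{proof}

The second is a kernel of de la Vall\'ee Poussin type.

\begin{lemma}\label{vp}
There is a real symmetric kernel $\Gamma(z,z')$, belonging to $\cP_{3t}$ in each variable, such that $\|\Gamma(z,\cdot)\|_1\le2$ and $\int\Gamma(z,z')f(z')dz'=f(z)$, $\forall f\in\cP_t$.
\end{lemma}
\begin{proof}
Let $\mathcal K_s$ be the reproducing kernel of $\cP_s$, so that $\mathcal K_s(z,z)=\|\mathcal K_s(z,\cdot)\|_2^2=(s+1)^2$. Take $\Gamma=\mathcal K_{2t}\mathcal K_t/(t+1)^2$. It reproduces $f\in\cP_t$ because $\mathcal K_t(z,\cdot)f\in\cP_{2t}$. By Cauchy-Schwarz, $\|\Gamma(z,\cdot)\|_1\le(2t+1)/(t+1)$.
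\end{proof}

We can now prove the first main result.

\begin{theorem}\label{exist}
There is an absolute constant $C\in\mathbb N$ such that, for all $K,t\ge1$ and every $n\ge CKt^2$, the space $\cH_n$ contains a $t$-anticoherent subspace of dimension $K$.
\end{theorem}
\begin{proof}
Take $r=1/(600t)$ and $C\ge600^2C_0$, so that Lemma \ref{cells} applies. Let $G$ be admissible, let $v$ be a unit vector, and put $g=\langle v,(Q_G-G)v\rangle$. Since $Q_G$ and $G$ are both positive, Lemma \ref{cells} also gives $\int_{\Omega_y}|g|\le4\sigma_y$. Hence, for $h\in\cP_{3t}$ and any $z\in\Omega_y$,
$$\Big|\int_{\Omega_y}hg\Big|\le\tfrac18\sigma_y|h(z)|+4\sigma_y\,\omega(z)\ .$$
We average over $z\in\Omega_y$, sum over $y$ and use Lemma \ref{mz} with $s=3t$, obtaining
\begin{equation}\label{small}
\Big|\int hg\Big|\le\Big(\tfrac18+4(e^{0.03}-1)\Big)\|h\|_1\le\tfrac14\|h\|_1\ .
\end{equation}

Let $\mathcal G$ be the set of admissible maps with entries in $\cP_{3t}$. It is a nonempty compact convex subset of a finite-dimensional space. For $G\in\mathcal G$, define
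$$\Theta(G)(z)=I-\int\Gamma(z,z')\big(Q_G(z')-G(z')\big)dz'\ .$$
This is Hermitian, has entries in $\cP_{3t}$, and depends continuously on $G$. By (\ref{small}) with $h=\Gamma(z,\cdot)$, it is admissible. So Brouwer's theorem provides $G\in\mathcal G$ with $\Theta(G)=G$.

We integrate this equation against $f\in\cP_t$. By Lemma \ref{vp}, the terms $\int fG$ cancel and we are left with
$$\Psi_G^*\,T^n_f\,\Psi_G=\int fQ_G=\Big(\int f\Big)I=N^{-1}\tr(T_f^n)\,I\ .$$
Taking $f=1$ shows that $\Psi_G$ is an isometry. As the operators $T_f^n$ fill $\cF_t$, the range of $\Psi_G$ is $t$-anticoherent.
\end{proof}

Together with Proposition \ref{count}, this answers (\ref{Q}) up to a constant factor:

\begin{corollary}\label{order}
The least $n\ge1$ for which $\cH_n$ contains a $t$-anticoherent subspace of dimension $K$ lies between $K(t+1)^2/4-1$ and $CKt^2$. In particular, the highest order of anticoherence of a pure state in $\cH_n$ lies between $\lfloor\sqrt{n/C}\rfloor$ and $2\sqrt{n+1}-1$.
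\end{corollary}

\section{Packing bounds for spin codes}

Throughout this section, $\cC\subset\cH_n$ is a code of dimension $K$ and distance $d$. We decompose $\rho=P/K$ as $\sum_l\rho_l$, with $\rho_l\in V_l$, and set
$$a_l=N\|\rho_l\|^2\ge0\ ,\qquad a_0=1\ .$$
The code is $(d-1)$-anticoherent exactly when $a_1=\dots=a_{d-1}=0$. Our task is to show that these coefficients cannot help.

\subsection{Weight distributions and transition probabilities}

For a probability vector $\pi$ on $\{0,\dots,n'\}$, the channel $\Lambda_\pi=\sum_i\pi_i\Lambda^\delta_i$ has Kraus operators $\sqrt{N\pi_i/w_i}\,A$, for $A\in V^\delta_i$.

\begin{definition}\label{ball}
For $0\le b\le n'$, let $M=\sum_{i\le b}w_i=(b+1)(b+1+\delta)$. The \emph{ball distribution} $\upsilon$ is given by $\upsilon_i=w_i/M$ for $i\le b$, and $\upsilon_i=0$ otherwise. The \emph{staying probabilities} of a probability vector $\pi$ are
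$$\varphi_l(\pi)=\sum_i\pi_i\sum_{i'\le b}p_l(i,i')\ .$$
\end{definition}

\begin{lemma}\label{gram}
If $E$ and $E'$ run over the Kraus operators of $\Lambda_\pi$ and $\Lambda_\upsilon$, respectively, then
$$\sum_{E,E'}|\tr(E'^*E\rho)|^2=\frac1M\sum_l\varphi_l(\pi)\,a_l\ .$$
\end{lemma}
\begin{proof}
For fixed $i,i'$, the form $X\mapsto\sum_{A,A'}|\tr(A'^*AX)|^2$ is invariant. So it is diagonal for the decomposition $\bigoplus V_l$ and, by (\ref{kernel}), it equals $N^{-1}w_ip_l(i,i')\|X\|^2$ on $V_l$. We evaluate it at $\rho$, multiply by $N^2\pi_i/(w_iM)$, and sum over $i$ and over $i'\le b$.
\end{proof}

\subsection{The Hamming bound for degenerate spin codes}

In this subsection, $b$ and $\delta$ are determined by $d=2b+\delta+1$. Thus
\begin{equation}\label{Mx}
M=\Big\lfloor\frac{(d+1)^2}{4}\Big\rfloor\ ,\qquad\bar x:=\sum_i\upsilon_ix_i=\frac{M-1-\delta}{2}\ ,
\end{equation}
and (\ref{main2}) is the inequality $KM\le N'$. We abbreviate
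$$L=l(l+1)\ ,\qquad\varphi_l=\varphi_l(\upsilon)\ ,\qquad\lambda_l=\sum_i\upsilon_iR_i^\delta(L)\ .$$

\begin{proposition}\label{identity}
If $d-1\le n'$, then
\begin{equation}\label{id}
\frac{KM}{N'}\sum_{l\le n'}\Big(1-\frac{\delta L}{nN}\Big)\lambda_l^2\,a_l=\sum_{l<d}\varphi_l\,a_l\ .
\end{equation}
\end{proposition}
\begin{proof}
For Kraus operators $E,E'$ of $\Lambda_\upsilon$, the product $E'^*E$ lies in $\cF_{2b+\delta}=\cF_{d-1}$, so $PE'^*EP=\tr(E'^*E\rho)P$. Therefore
$$\|\Lambda_\upsilon(\rho)\|^2=\frac1{K^2}\sum_{E,E'}\|PE'^*EP\|^2=\frac1K\sum_{E,E'}|\tr(E'^*E\rho)|^2\ .$$
We compute the l.h.s. by (\ref{ptrace})-(\ref{char}) and the r.h.s. by Lemma \ref{gram}, noting that $\varphi_l=0$ for $l>2b+\delta$.
\end{proof}

To compare the two sides of (\ref{id}) term by term, we need an upper bound for $\varphi_l$. As in \cite[Section 4.1]{ar}, positivity allows us to get it from the first two characteristic numbers alone. Let
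\begin{equation}\label{eta}
\theta=\nu'/\nu\ ,\qquad\kappa=1-2\bar x/\nu'\ ,\qquad\eta=\theta\kappa^2\ .
\end{equation}

\begin{lemma}\label{moments}
Let $d\ge3$ and $n\ge d^2/2$. Then, for $0\le l<d$,
$$\lambda_l\ge1-\frac{L\bar x}{\nu'}\ ,\qquad\varphi_l\le\Big(1+\frac{\eta L}{M+1-2\eta}\Big)^{-1}\ .$$
\end{lemma}
\begin{proof}
Both claims are trivial for $l=0$, so let $l\ge1$. We have $\nu'\ge n^2\ge d^4/4$. Hence, for $i\le b$, we have $x_i\le d^2/4\le M\le\nu'/3$ and $Lx_i\le\nu'$. Also, $(n'-r)(n+2+r)\ge\nu'-M$ for $r\le b$. Thus the terms of (\ref{racah}) alternate in sign and decrease in modulus from $k=1$ on. This gives $R_i^\delta(L)\ge1-Lx_i/\nu'$, and the first claim follows.

Now draw $i$ from $\upsilon$ and then $i'$ from $p_l(i,\cdot)$. Write $x=x_i$ and $\Delta=x_{i'}-x_i$. By (\ref{racah}),
$$R^\delta_i(2)=1-\frac{2x}{\nu'}\ ,\qquad R_i^\delta(6)=1-\frac{6h(x)}{H}\ ,$$
where $h(x)=x(\nu'-1-x)$ and $H=\nu'(\nu'-\delta-3)$. So the cases $s=1,2$ of (\ref{product}) read
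\begin{align}
\E[\Delta\,|\,i]&=\frac L\nu(\nu'-2x)\ ,\label{mean}\\
\E[h(x_{i'})-h(x)\,|\,i]&=\frac L\nu\Big(1-\frac{L-2}{\nu-3}\Big)HR_i^\delta(6)\ .\nonumber
\end{align}
Since $h(x_{i'})-h(x)=(\nu'-1-2x)\Delta-\Delta^2$, we get
$$\E[\Delta^2|\,i]=\frac L\nu\Big((2x+\delta+2)\nu'-2x(x+2)+(L-2)\frac{H}{\nu-3}R^\delta_i(6)\Big)\ .$$
Here $0<H/(\nu-3)\le\theta\nu'$. Moreover, $x\le\nu'/3$ gives $R_i^\delta(6)\le1-4x/\nu'$, and the average of the latter is at most $\kappa^2$. Using (\ref{Mx}),
\begin{equation}\label{var}
\E\Delta=\theta\kappa L\ ,\qquad\E\Delta^2\le\theta L\big(M+1+\eta(L-2)\big)\ .
\end{equation}

On the event $\{i'\le b\}$, the law of $(i,i')$ is symmetric, so this event contributes nothing to $\E\Delta$. Its complement has probability $1-\varphi_l$. Hence $(\E\Delta)^2\le(1-\varphi_l)\,\E\Delta^2$ by Cauchy-Schwarz, and (\ref{var}) gives the second claim.
\end{proof}

The comparison then reduces to an elementary inequality, proved in section \ref{app1}.

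\begin{lemma}\label{numeric}
Let $d\ge3$, $n\ge d^2/2$, $K\ge2$ and $KM>N'$. Then, for $0\le L\le d(d-1)$, we have $L\bar x<\nu'$ and
$$\Phi(L):=\frac{KM}{N'}\Big(1-\frac{L\bar x}{\nu'}\Big)^2\Big(1-\frac{\delta L}{nN}\Big)\Big(1+\frac{\eta L}{M+1-2\eta}\Big)>1\ .$$
\end{lemma}

\begin{theorem}\label{hamming}
Every code in $\cH_n$ of dimension $K\ge2$ and distance $d$ satisfies
$$n\ge \frac{K(d+1)^2}{4}-1\quad\mbox{if $d$ is odd}\ ,\qquad n\ge\frac{Kd(d+2)}4\quad\mbox{if $d$ is even}\ .$$
\end{theorem}
\begin{proof}
We use induction on $d$, the case $d=1$ being $K\le N$. Let $d\ge2$, and choose $A\in V_0^1$ with $AP\ne0$. If $T$ is an operator on $\cH_{n-1}$ with multipole ranks at most $d-2$, then $A^*TA\in\cF_{d-1}$, so $PA^*TAP\in\mathbb CP$. Taking $T=I$, we see that $A$ is a multiple of an isometry on $\cC$. Hence $A\cC\subset\cH_{n-1}$ is a code of dimension $K$ and distance $d-1$. By the induction hypothesis and $K\ge2$, for either parity of $d$,
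$$n\ge d^2/2\ .$$
In particular, Proposition \ref{identity} applies.

Suppose that $KM>N'$. We claim that
\begin{equation}\label{termwise}
\frac{KM}{N'}\Big(1-\frac{\delta L}{nN}\Big)\lambda_l^2>\varphi_l\ ,\quad0\le l<d\ .
\end{equation}
For $d\ge3$, this follows from Lemmas \ref{moments} and \ref{numeric}. For $d=2$, we have $b=0$, $\delta=1$ and $\lambda_l=1$, and only $l=1$ needs checking. In this case $\Delta\in\{0,3\}$, and (\ref{mean}), which only requires $n'\ge1$, gives $\E\Delta=2(n-1)/n$. Thus, as $n\ge2$,
$$\varphi_1=\frac{n+2}{3n}\le\frac{(n+2)(n-1)}{n(n+1)}=1-\frac{2}{nN}\ ,$$
and (\ref{termwise}) holds as well. Since $a_0=1$ and all terms of (\ref{id}) are nonnegative, (\ref{termwise}) contradicts (\ref{id}). Therefore $KM\le N'$.
\end{proof}

\begin{remark}
For $K=2$, equality holds for the four-qubit code of distance $2$ \cite{hn} and for the seven-qubit code of distance $3$ \cite{pr}.
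\end{remark}

\subsection{An asymptotic improvement of the Hamming bound}

From now on $\delta=0$, and $b$ is no longer tied to $d/2$. We write $\cJ_0,\cJ_1,\cJ_2$ for Bessel functions. The role of Edmonds' formula is played by the following limit.

\begin{lemma}\label{bessel}
Let $N\to\infty$, and let $i\ge0$ and the real number $L\ge0$ vary so that $i/N\to0$, $\sqrt L/N\to0$ and $i\sqrt L/N$ stays bounded. Then $R_i(L)-\cJ_0(2i\sqrt L/N)\to0$.
\end{lemma}
\begin{proof}
We may assume $2i\sqrt L/N\to y$. Then the $k^{th}$ term of (\ref{racah}) tends to $(-y^2/4)^k/k!^2$. For $r<i$, the factor that leads from the $r^{th}$ term to the next has modulus at most
$$\frac{Lx_i/(r+1)^2+x_i}{N^2-i^2}\ .$$
This is bounded and, for large $N$, it is less than $1/2$ for all $r$ beyond a fixed $r_0$. So Tannery's theorem applies.
\end{proof}

In this limit, the Markov kernel becomes a step of fixed length in the plane. Let $\xi$ be a random point of the unit disc with density
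\begin{equation}\label{chi}
\chi(\xi)=\frac1\pi\Big(1-\frac{\cJ_0(\beta|\xi|)}{\cJ_0(\beta)}\Big)\ ,
\end{equation}
and let $\phi(\zeta)$ be the probability that $|\xi+\zeta e|\le1$, where $e$ is any unit vector. In section \ref{app2} we prove:

\begin{lemma}\label{plane}
$\phi(\zeta)\ge\exp(-2.45\,\zeta^2)$, for $0\le\zeta\le1.05$.
\end{lemma}

\begin{theorem}\label{lev}
For every $\epsilon>0$ there is $d_0$ such that
$$n\ge(4/\beta^2-\epsilon)Kd^2$$
for every code in $\cH_n$ of dimension $K\ge2$ and distance $d\ge d_0$. The same holds with $K=1$ for $(d-1)$-anticoherent states, if $n\ge1$.
\end{theorem}
\begin{proof}
Consider any sequence of such subspaces with $d\to\infty$. We must show that $\liminf N/(Kd^2)\ge4/\beta^2$. By Theorem \ref{hamming} or Proposition \ref{count}, $N\ge Kd^2/4$. In particular, $d/N\to0$.

\emph{The test polynomial.} Let $\lambda^{(k)}=(k+1)^{-2}\sum_{i\le k}(2i+1)R_i$. By Lemma \ref{bessel} and a Riemann sum, uniformly for $k=O(N/d)$ and $0\le L\le d(d+1)$,
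\begin{equation}\label{J1}
\lambda^{(k)}(L)=2\cJ_1(y)/y+o(1)\ ,\qquad y=2k\sqrt L/N\ .
\end{equation}
Let $b$ be the least index for which $\lambda=\lambda^{(b)}$ has a zero in $(0,d(d+1)]$, and let $L^*$ be such a zero. The function $2\cJ_1(y)/y$ is positive on $[0,\beta)$ and changes sign at $\beta$. So $b$ exists for large $d$, and
\begin{equation}\label{bN}
2bd/N\to\beta\ ,\qquad 2b\sqrt{L^*}/N\to\beta\ .
\end{equation}
Thus $b\to\infty$ and $b/N\to0$.

Summing (\ref{rec}) gives $L(k+1)^2\lambda^{(k)}=\gamma_k(R_k-R_{k+1})$. By minimality of $b$,
$$R_0(L^*)>R_1(L^*)>\dots>R_b(L^*)=R_{b+1}(L^*)\ .$$
Put $u_i=R_i(L^*)-R_b(L^*)\ge0$ for $i\le b$, and $u_i=0$ for $i>b$. Let $\pi$ be the probability vector proportional to $(2i+1)u_i$, and let $\mu=\sum_i\pi_iR_i$. From (\ref{rec}) and summation by parts,
$$L\sum_{i\le b}(2i+1)u_iR_i(L)=L^*\sum_{i\le b}(2i+1)R_i(L^*)R_i(L)\ .$$
Hence $(L-L^*)\mu(L)$ is a multiple of $\lambda(L)$. Since $\mu(0)=\lambda(0)=1$,
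\begin{equation}\label{mu}
\lambda(L)=(1-L/L^*)\,\mu(L)\ .
\end{equation}
Writing $\lambda_l,\mu_l$ for the values at $L=l(l+1)$, we conclude that $\lambda_l\mu_l\le0$ for $l\ge d$.

\emph{The inequality.} Let $\upsilon$ be the ball distribution for this $b$, so that $M=(b+1)^2$. Let $F$ run over the $K^2$ matrix units of an orthonormal basis of $\cC$. We compute $\sum_F\tr\big(\Lambda_\upsilon(F)^*\Lambda_\pi(F)\big)$ first by (\ref{char}) and then by Kraus operators, obtaining
$$\sum_l\lambda_l\mu_l\sum_{T\in V_l}\|PTP\|^2=K^2\sum_{E,E'}|\tr(E'^*E\rho)|^2\ .$$
For $l<d$, the inner sum on the l.h.s. equals $Ka_l/N$. We apply Lemma \ref{gram} and drop the terms with $l\ge d$, which are nonpositive on the left and nonnegative on the right. This gives
\begin{equation}\label{LP}
M\sum_{l<d}\lambda_l\mu_l\,a_l\ \ge\ KN\sum_{l<d}\varphi_l(\pi)\,a_l\ .
\end{equation}
We claim that, if $K\ge2$, then
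\begin{equation}\label{ratio}
\lambda_l\mu_l\le(1+o(1))\,\varphi_l(\pi)\ ,\quad\mbox{uniformly for } l<d\ .
\end{equation}
Given this, and since $\varphi_0(\pi)a_0=1$, (\ref{LP}) yields $KN\le(1+o(1))M$. For anticoherent states only $l=0$ occurs in (\ref{LP}), so the claim is not needed. By (\ref{bN}), $M=(1+o(1))\beta^2N^2/(4d^2)$, and the theorem follows.

\emph{Proof of (\ref{ratio}).} Let $l<d$ vary arbitrarily. Passing to a subsequence, we assume that $2bl/N\to y\in[0,\beta]$ and $l/b\to\zeta$. From $N\ge d^2/2$ and (\ref{bN}), we have $\limsup N/(2b^2)\le4/\beta^2$, so that
\begin{equation}\label{zeta}
\zeta\le4y/\beta^2\le4/\beta<1.05\ .
\end{equation}

Draw $i$ from $\pi$ and $i'$ from $p_l(i,\cdot)$, so that $i'\le b+l$. By Lemma \ref{bessel}, $u_i=\cJ_0(\beta i/b)-\cJ_0(\beta)+o(1)$ uniformly for $i\le b$. Hence $i/b$ converges in law to $|\xi|$, {\it cf.} (\ref{chi}). For fixed $v\ge0$, we use (\ref{product}) with $s=\lfloor vN/(2b)\rfloor$, and Lemma \ref{bessel} gives
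$$\E\,\cJ_0(vi'/b)\ \to\ \cJ_0(v\zeta)\,\E\,\cJ_0(v|\xi|)=\E\,\cJ_0(v|\xi+\zeta e|)\ .$$
These are Fourier transforms of rotation-invariant laws in the plane. By L\'evy's continuity theorem, $i'/b$ converges in law to $|\xi+\zeta e|$, which has no atoms. Therefore $\varphi_l(\pi)\to\phi(\zeta)$, and $\phi(\zeta)>0$ by Lemma \ref{plane}.

If $y=\beta$, then $\lambda_l\to0$ and $\mu_l$ is bounded, so we are done. If $y<\beta$, we use the product $2\cJ_1(y)/y=\prod_k(1-y^2/\beta_k^2)$ over the positive zeros of $\cJ_1$, for which $\sum_k\beta_k^{-2}=1/8$. From (\ref{J1}), (\ref{mu}) and (\ref{zeta}),
$$\lim\lambda_l\mu_l=\frac{(2\cJ_1(y)/y)^2}{1-y^2/\beta^2}\le\exp\Big(-y^2\Big(\frac14-\frac1{\beta^2}\Big)\Big)\le\exp\Big(-\frac{\beta^2(\beta^2-4)}{64}\,\zeta^2\Big)\ .$$
As $\beta^2(\beta^2-4)/64=2.4505\ldots$, Lemma \ref{plane} gives (\ref{ratio}).
\end{proof}

Since $4/\beta^2>1/4$, we also have:

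\begin{corollary}
Equality in Theorem \ref{hamming} is possible for only finitely many $d$.
\end{corollary}

\section{Summary and open questions}

Up to absolute constants, the answer to (\ref{Q}) is $Kt^2$ for anticoherent subspaces and $Kd^2$ for codes, {\it cf.} Corollary \ref{order} and Theorem \ref{hamming}. Thus, asking a code to be anticoherent costs at most a constant factor in length.

The exact constants are not determined here. The constant $C$ in Theorem \ref{exist} is effective but very large, while for anticoherent states Theorem \ref{lev} only gives $n\ge(0.2724\ldots-o(1))t^2$. For the least length $n(d)$ of a permutation-invariant code that encodes one qubit into qubits, Theorem \ref{lev} and \cite{aab1} give
$$0.5448\le\liminf_{d\to\infty}\frac{n(d)}{d^2}\le\limsup_{d\to\infty}\frac{n(d)}{d^2}\le1\ .$$
The conjecture of \cite{bond}, which predicts the limit $3/4$, remains open.

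\section{Appendix}

\subsection{A proof of Lemma \ref{numeric}}\label{app1}

Let $L_1=d(d-1)$ and $n_0=\lceil d^2/2\rceil$, and set
$$N_0=n_0+1-\delta\ ,\quad v=\frac{N_0}{N'}\in(0,1]\ ,\quad m=\frac{2M}{N_0}\ ,\quad c_0=\frac{L_1\bar x}{N_0^2-1+\delta}\ .$$
Explicitly, $m=(d+2)/d$ for even $d$ and $m=(d+1)^2/(d^2+3)$ for odd $d$. In both cases $m\le3/2$. By hypothesis, $KM/N'\ge\max(1,mv)$.

We have $\nu'=N'^2-1$ if $\delta=0$, and $\nu'\ge N'^2$ if $\delta=1$. Hence $L_1\bar x/\nu'\le c_0v^2$. Below we exhibit $c\in[1/3,1)$ with $c\ge c_0$, which proves $L\bar x<\nu'$. Then $\Phi$ is a product of positive affine functions on $[0,L_1]$, so it is log-concave. Since $\Phi(0)>1$, it remains to show that $\Phi(L_1)>1$.

From $c\ge1/3$ we get $(1-cv^2)^2\ge(1-c)^2(2-v^2)$. If $v\le2/3$, then $2-v^2>3/2\ge m$. If $v\ge2/3$, then $v(2-v^2)-1=(1-v)(v^2+v-1)\ge0$. In both cases,
$$\max(1,mv)\,(1-cv^2)^2\ge m(1-c)^2\ .$$
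The last two factors of $\Phi(L_1)$ are nondecreasing in $n$, {\it cf.} (\ref{eta}). If $Z$ denotes their product at $n=n_0$, it follows that
$$\Phi(L_1)\ge m(1-c)^2Z\ ,$$
and the r.h.s. depends only on $d$.

For $3\le d\le9$, direct substitution gives the following table.
$$\begin{array}{c|ccccccc}
d&3&4&5&6&7&8&9\\ \hline
n_0&5&8&13&18&25&32&41\\
M&4&6&9&12&16&20&25\\
m\ge&1.33&1.50&1.28&1.33&1.23&1.25&1.19\\
c&0.34&0.38&0.42&0.47&0.47&0.50&0.50\\
Z\ge&2.50&2.26&3.25&3.08&3.66&3.54&3.91\\ \hline
m(1-c)^2Z\ge&1.44&1.30&1.39&1.15&1.26&1.10&1.16
\end{array}$$

Now let $d\ge10$. For even and odd $d$, respectively,
$$2c_0=1+\frac1d-\frac{10}{d^2}+\frac8{d^3}\ ,\qquad 2c_0=1+\frac{d^3-11d^2+3d-5}{d^4+6d^2+5}\ .$$
Both are at most $1+1/d-9/d^2\le1+1/36$, so we can take $c=0.52$. Next, at $n=n_0$,
$$m\Big(1-\frac{\delta L_1}{nN}\Big)\ge\frac{d+2}{d}\Big(1-\frac4{d^2}\Big)\ge0.96\,\frac{d+2}{d}\ ,\qquad\eta\ge1-\frac2{d^2}-\frac{2(d+1)^2}{d^4}\ge0.95\ .$$
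As $29\le M-1\le(d-1)(d+3)/4$, the bound on $\eta$ gives
$$1+\frac{\eta L_1}{M+1-2\eta}\ge0.94\Big(1+\frac{L_1}{M-1}\Big)\ge0.94\,\frac{5d+3}{d+3}\ .$$
Finally, $(d+2)(5d+3)\ge4.88\,d(d+3)$ for all $d$. Therefore
$$m(1-c)^2Z\ge0.48^2\cdot0.96\cdot0.94\cdot4.88>1.01\ .$$

\subsection{A proof of Lemma \ref{plane}}\label{app2}

Let $D$ be the unit disc. The function $\chi$ in (\ref{chi}) has integral $1$ because $\cJ_1(\beta)=0$. Since $\cJ_0(\beta)=-0.4027\ldots$ and $\cJ_1,\cJ_2\ge0$ on $[0,\beta]$, it is a decreasing convex function of $|\xi|^2$, with $\chi(0)<3.5/\pi$, and it vanishes on $\partial D$. Hence
$$\chi(\xi)\le\frac{3.5}\pi\,(1-|\xi|^2)\ .$$

First, let $\zeta\le1/2$. On a chord parallel to $e$, with half-length $a$ and coordinate $s\in[-a,a]$, we have $1-|\xi|^2\le2a(a-s)$. The points that leave $D$ are those with $a-s<\zeta$, and the integral of $1-|\xi|^2$ over them is at most $a\zeta^2$. The half-lengths integrate to $\pi/2$, so
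$$\phi(\zeta)\ge1-1.75\,\zeta^2\ge\exp(-2.45\,\zeta^2)\ .$$
The last inequality holds at $\zeta=0$ and $\zeta=1/2$, hence in between by convexity in $\zeta^2$.

Next, let $1/2\le\zeta\le1$. The density $\chi$ is a mixture of uniform densities on discs $\varrho D$, with $\varrho\le1$. The set $D-\zeta e$ is convex and contains the origin, so it covers at least as large a fraction of $\varrho D$ as of $D$. As the area of $D\setminus(D-\zeta e)$ is at most $2\zeta$,
$$\phi(\zeta)\ge1-2\zeta/\pi\ge\exp(-1.2\,\zeta)\ge\exp(-2.45\,\zeta^2)\ ,$$
where the middle inequality holds at $\zeta=0$ and $\zeta=1$, hence in between.

Finally, for $1\le\zeta\le1.05$, the area of $(D-e)\setminus(D-\zeta e)$ is at most $0.1$. Thus
$$\phi(\zeta)\ge\phi(1)-0.35/\pi\ge1-2.35/\pi>\exp(-2.45)\ge\exp(-2.45\,\zeta^2)\ .$$

\begin{thebibliography}{99}

\bibitem{ar} P.A.S. Alc\^antara and P. de M. Rios, Asymptotic localization of symbol correspondences for spin systems and sequential quantizations of $S^2$. arXiv preprint, April 2020.

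\bibitem{al} A. Ashikhmin and S. Litsyn, Upper bounds on the size of quantum codes. \emph{IEEE Trans. Inform. Theory} 45 (1999).

\bibitem{aab2} A. Aydin, V.V. Albert and A. Barg, Quantum error correction beyond $SU(2)$: spin, bosonic, and permutation-invariant codes from convex geometry. arXiv:2509.20545.

\bibitem{aab1} A. Aydin, M.A. Alekseyev and A. Barg, A family of permutationally invariant quantum codes. \emph{Quantum} 8 (2024), 1321.

\bibitem{bag} D. Baguette, F. Damanet, O. Giraud and J. Martin, Anticoherence of spin states with point-group symmetries. \emph{Phys. Rev. A} 92 (2015), 052333.

\bibitem{bt} E. Bannai and M. Tagami, A note on anticoherent spin states. \emph{J. Phys. A} 44 (2011), 342002.

\bibitem{bond} L.J. Bond, J. Min\'a\v r, M. Ozols, A. Safavi-Naini and V. Visnevskyi, Permutation-invariant codes: a numerical study and qudit constructions. arXiv:2603.10981.

\bibitem{brv} A. Bondarenko, D. Radchenko and M. Viazovska, Optimal asymptotic bounds for spherical designs. \emph{Ann. of Math.} 178 (2013), 443--452.

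\bibitem{bum} C. Bumgardner, Codes in $W^*$-metric spaces: theory and examples. arXiv preprint, 2012.

\bibitem{chr} C. Chryssomalakos, A.G. Flores-Delgado, E. Guzm\'an-Gonz\'alez and L. Hanotel, Protecting quantum states via the super-Zeno effect and anticoherence. arXiv:2606.04681.

\bibitem{ce} H. Cohn and N. Elkies, New upper bounds on sphere packings I. \emph{Ann. of Math.} 157 (2003), 689--714.

\bibitem{cpk} J. Crann, R. Pereira and D.W. Kribs, Spherical designs and anticoherent spin states. \emph{J. Phys. A} 43 (2010), 255307.

\bibitem{hn} M. Hagiwara and A. Nakayama, A four-qubits code that is a quantum deletion error-correcting code with the optimal length. \emph{Proc. IEEE ISIT}, 2020.

\bibitem{kls} R. Koekoek, P.A. Lesky and R.F. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}. Springer, 2010.

\bibitem{kt} E. Kubischta and I. Teixeira, MacWilliams identities for intrinsic quantum codes. arXiv:2604.16023.

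\bibitem{levp} V.I. Levenshtein, On bounds for packings in $n$-dimensional Euclidean space. \emph{Soviet Math. Dokl.} 20 (1979), 417--421.

\bibitem{oka} R. Okada, A quantum analog of Delsarte's linear programming bounds. arXiv preprint, 2025.

\bibitem{ouy} Y. Ouyang, Permutation-invariant qudit codes from polynomials. \emph{Linear Algebra Appl.} 532 (2017), 43--59.

\bibitem{pp} R. Pereira and C. Paul-Paddock, Anticoherent subspaces. \emph{J. Math. Phys.} 58 (2017), 062107.

\bibitem{pr} H. Pollatsek and M.B. Ruskai, Permutationally invariant codes for quantum error correction. \emph{Linear Algebra Appl.} 392 (2004), 255--288.

\bibitem{rs} P. de M. Rios and E. Straume, \emph{Symbol Correspondences for Spin Systems}. Birkh\"auser, 2014.

\bibitem{tei} I. Teixeira, Orthogonal polynomials and the MacWilliams transform for permutation-invariant qudit codes. arXiv:2605.15372.

\bibitem{yud} V.A. Yudin, Lower bounds for spherical designs. \emph{Izv. Math.} 61 (1997), 673--683.

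\bibitem{zc1} Y.-X. Zhang and J.-L. Chen, Degeneracy cannot violate the quantum Hamming bound. arXiv:2606.15558.

\bibitem{zc2} Y.-X. Zhang and J.-L. Chen, Optimal lengths of permutation-invariant quantum codes. arXiv:2612.00683.

\bibitem{zim} J. Zimba, ``Anticoherent'' spin states via the Majorana representation. \emph{Electron. J. Theor. Phys.} 3 (2006), 143--156.

\bibitem{zyg} A. Zygmund, \emph{Trigonometric Series}, 2nd ed. Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
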